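# Numerically trivial twists of adjoint line bundles in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Let $(X,\Delta)$ be a pair in characteristic $p$ which is strongly $F$-regular, or log-canonical with a log resolution. We show that if a numerically trivial twist $\rho$ makes $K_X+\Delta$ effective, then $K_X+\Delta$ dominates numerically the abelian variety generated by $\rho$. It follows that the abundance of $K_X+\Delta$ depends only on its numerical class. The theorem of Campana, Koziarz and Păun also follows in characteristic $p$, in every dimension, under a bound on the failure of abundance.*

## §0. Introduction

We work over an algebraically closed field $k$ of characteristic $p>0$. A pair $(X,\Delta)$ consists of a normal projective variety $X$ of dimension $n$ and an effective $\mathbb Q$-divisor $\Delta$ with $K_X+\Delta$ $\mathbb Q$-Cartier. We call it *admissible* if it is strongly $F$-regular [8], or if it is lc and has a projective log resolution. For instance, $X$ may be smooth and $\Delta$ a boundary with simple normal crossings (snc).

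Let $\rho$ be a numerically trivial line bundle on $X$. A positive multiple $\beta$ of $\rho$ generates a dense subgroup of an abelian subvariety $\widehat B\subset{\rm Pic}^0(X)_{\rm red}$. The Poincaré bundle defines a morphism $a:X\to B$ to the dual abelian variety. We put $H=a^*\Theta$, with $\Theta$ very ample on $B$. Thus $H=0$ exactly when $\rho$ is torsion.

**Theorem 1.** *Let $(X,\Delta)$ be admissible, and suppose that $H^0(X,m(K_X+\Delta)+\rho)\ne0$ for some $m>0$ with $m(K_X+\Delta)$ Cartier. Then $K_X+\Delta-\varepsilon H$ is pseudo-effective for some $\varepsilon>0$.*

For a pseudo-effective $\mathbb Q$-Cartier divisor $M$, let $\nu(M)$ be the least integer $j\ge0$ such that $h^0(\ell M+G)=O(\ell^j)$ for every Cartier divisor $G$. This is Nakayama's $\kappa_\sigma^+$ [17], and it is the usual numerical dimension if $M$ is nef. We call $M$ *abundant* if $\kappa(M)=\nu(M)$.

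**Theorem 2.** *In the situation of Theorem 1, put $\kappa=\kappa(m(K_X+\Delta)+\rho)$. Assume one of the following:*

(a) *$\nu(K_X+\Delta)\le\kappa+1$;*

(b) *$n\le\kappa+3$, or $n\le\dim a(X)+2$;*

(c) *$K_X+\Delta$ is abundant on the generic fibre of $X\to a(X)$.*

*Then $\kappa(K_X+\Delta)=\kappa$, and some multiple $m'$ of $m$ satisfies*
$$h^0\big(X,m'(K_X+\Delta)\big)\ge h^0\big(X,m(K_X+\Delta)+\rho\big)>0 .$$

Neither theorem assumes nefness, ordinarity or liftability, or any condition on the singularities of the geometric fibres of $a$. Section 1 proves Theorem 1 for strongly $F$-regular pairs, and Section 2 treats lc pairs. Section 3 contains Theorem 2 and its corollaries.

Over $\mathbb C$, the last inequality holds without (a)–(c). This is the main theorem of Campana, Koziarz and Păun [3], extended to Kähler manifolds by J. Wang [25]. For complex projective pairs it is now also a consequence of abundance [18], [10], and nonvanishing holds with uniform bounds [11].

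The proof in [3] rests on Simpson's theorem on cohomology jump loci. In characteristic $p$, the substitutes for that theorem assume liftability [20], or only detect sections on which the Cartier operator is not nilpotent [7], [1]. The closest earlier result in arbitrary dimension is due to Ejiri [6]. It treats $K_X+\Delta\equiv0$, when the pair and its geometric generic Albanese fibre are strongly $F$-regular. For threefolds with $p>3$, see [26], and also [2].

We do not know how to dispense with (a)–(c) altogether. Remark 2 shows that doing so would prove a case of Iitaka's conjecture in characteristic $p$.

Our proof uses heights. We view $X$ as the generic fibre of a family over a curve. The trace of Frobenius gives uniform positivity on this family, both for $K_X+\Delta$ and for a small twist of it by $\rho$. The Hodge index theorem makes the volume strictly concave between the two, by an amount controlled by the Néron–Tate height of $\rho$. Comparing these estimates gives Theorem 1.

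## §1. Proof of Theorem 1 in the strongly $F$-regular case

We write $q=p^e$. On a normal variety $V$ over a perfect field, with a fixed canonical divisor, the trace of the $e$-th Frobenius is an additive map ${\rm Tr}$ of the function field. It satisfies ${\rm Tr}(v^qu)=v\,{\rm Tr}(u)$, and it sends $\mathcal O_V((1-q)K_V+qN)$ to $\mathcal O_V(N)$ for every Cartier divisor $N$. A pair $(V,\Delta')$ is *sharply $F$-pure* if
$${\rm Tr}:F^e_*\mathcal O_V(\lfloor(1-q)(K_V+\Delta')\rfloor)\to\mathcal O_V$$
is onto for some $e$, and hence for all multiples of $e$ [23]. The same notions apply to localizations of $V$.

Put $L=K_X+\Delta$. We may assume $B\neq0$. By hypothesis there is an effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}L+\lambda a^*\beta$ with $\lambda>0$ rational. In this section we use only two further facts:

- $\beta$ generates a dense subgroup of $\widehat B={\rm Pic}^0(B)$;
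- $(X,\Delta+\delta D)$ is sharply $F$-pure for some rational $\delta>0$.

The second holds for a strongly $F$-regular pair, by definition.

We will apply Siu's criterion twice: if $P,P'$ are nef on a projective variety of dimension $d$ and $P^d>d\,P^{d-1}\cdot P'$, then $P-P'$ is big. The proof in [14, 2.2.15] works in any characteristic.

### 1.A *Reduction to a family over a curve*

The variety $X$, its divisors, the map $a$, the point $\beta$ and all endomorphisms of $\widehat B$ are defined over a finite extension $K_1$ of some $\mathbb F_p(t_1,\dots,t_d)$. Take new variables $u_i,v_i,z$, and let $k_0$ be an algebraic closure of $\mathbb F_p(u,v)$. Embed $K_1$ in $\overline{k_0(z)}$ by $t_i\mapsto u_i+v_iz$. Our hypotheses and conclusion are invariant under extension of algebraically closed fields, so we may assume $k=\overline{k_0(z)}$.

On $\mathbb F_p(t)$, the Weil height of $k$ is the total degree. Elements conjugate over $\mathbb F_p(t)$ remain conjugate over its purely transcendental extension $\mathbb F_p(u,v)(z)$, so they have the same height. By considering minimal polynomials, we see that $K_1$ has only finitely many elements of bounded height.

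For $M\in{\rm NS}(\widehat B)_{\mathbb R}$, let $\hat h_M$ be the quadratic part of the Néron–Tate height. It is linear in $M$. We claim that
$$\hat h_M(\beta)>0\quad\text{for every nonzero nef class }M.\tag{1}$$

The argument follows Kawaguchi and Silverman [12]. Fix an ample class $M_0$. Since $\mathbb Z\beta$ is dense, $\alpha\mapsto\alpha\beta$ embeds the lattice ${\rm End}(\widehat B)$ in $\widehat B(K_1)$. By the finiteness above, the quadratic form $\alpha\mapsto\hat h_{M_0}(\alpha\beta)$ is positive definite on ${\rm End}(\widehat B)_{\mathbb R}$.

If $M$ is nef, $\phi_{M_0}^{-1}\phi_M$ is symmetric and positive semidefinite for the Rosati involution [16, §21]. Its square root $\alpha$ satisfies $M=\alpha^*M_0$. Hence $\hat h_M(\beta)=\hat h_{M_0}(\alpha\beta)$, which proves (1).

Now descend all the data to a finite extension $K=k_0(C)$ of $k_0(z)$, with $C$ a smooth projective curve. We keep the notation $X,\Delta,D$ over $K$. Sharp $F$-purity descends, because it says that $\mathcal O\to F^e_*\mathcal O(\lceil(q-1)\Delta'\rceil)$ is pure, and $X_k\to X$ is faithfully flat.

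Choose a normal projective variety $\mathcal X\to C$ with generic fibre $X$, on which $L$ and $D$ extend to $\mathbb Q$-Cartier divisors. Fix a very ample divisor $\mathcal A$ on $\mathcal X$ and an element $y\in K\setminus K^p$. Let $F$ be the pull-back of the polar divisor of $y$.

Script letters denote divisors on models over $C$, and the corresponding italic letters denote their restrictions to the generic fibre. Intersection numbers on the generic fibre are written in parentheses, normalized by $(P^n)=\mathcal P^n\cdot F$. We write $\mathfrak b(N)\subset\mathcal O_X$ for the base ideal of $|N|$, and $\mathfrak b(\mathcal N)\subset\mathcal O_X$ for the restriction to $X$ of the base ideal of $|\mathcal N|$.

### 1.B *Uniform positivity on the family*

The next proof combines Keeler's regularity argument [13] with the device of a minimal twist used by Viehweg and by Popa and Schnell [21]. For families with relatively nef log canonical divisor, see Patakfalvi [19].

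**Lemma 1.** *Let $(X,\Delta')$ be sharply $F$-pure. Let $\mathcal L'\ge K_{\mathcal X}$ be a $\mathbb Q$-Cartier divisor restricting to $L'=K_X+\Delta'$. There is an integer $g>0$ such that*
$$\mathfrak b(\ell L'+jA)\subset\mathfrak b\big(\ell(\mathcal L'+2F)+(j+g)\mathcal A\big)$$
*for all integers $j\geq0$ and $\ell>0$ with $\ell\mathcal L'$ Cartier.*

*Proof.* Choose $g>0$ with $(g-n)A-L'$ ample. Apply Serre vanishing in each residue class of $q$ modulo the Cartier index of $L'$. It shows that, for large $q$, the sheaf
$$F^e_*\mathcal O_X(\lfloor(1-q)L'\rfloor+qgA)\tag{2}$$
is $0$-regular with respect to $A$, hence globally generated. For $e$ large and divisible, the traces of its sections therefore generate $\mathcal O_X(gA)$.

Put $\mathfrak b=\mathfrak b(\ell L'+jA)$ and $\mathcal N=\ell\mathcal L'+(j+g)\mathcal A$. For large $c$, the space $H^0(\mathcal X,\mathcal N+cF)$ spans $H^0(X,N)$ over $K$. So there is a least integer $c\ge0$ such that $\mathfrak a:=\mathfrak b(\mathcal N+cF)$ contains $\mathfrak b$. We must show that $c\le2\ell$.

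Let $W\subset H^0(X,N)$ be the $K$-span of $H^0(\mathcal X,\mathcal N+cF)$. Set $s=\lceil q/\ell\rceil$, $r=q-s$ and $i=1-q+s\ell$. Then $1\le i\le\ell$, and
$$\lfloor(1-q)\mathcal L'\rfloor+q\mathcal N=r\mathcal N+\mathcal R,\qquad \mathcal R=\lfloor i\mathcal L'\rfloor+s(j+g)\mathcal A .$$
For large $q$ we have two facts:

- $H^0(\mathcal X,\mathcal R)$ spans $H^0(X,R)$ over $K$.
- The multiplication map ${\rm Sym}^rW\otimes H^0(X,R)\to H^0(X,\mathfrak a^r\cdot\mathcal O_X(rN+R))$ is onto.

The first follows from the ampleness of $\mathcal A$. For the second, consider the kernels of the surjections
$${\rm Sym}^{r'}W\otimes\mathcal O_X(\lfloor iL'\rfloor)\to\mathfrak a^{r'}\cdot\mathcal O_X(r'N+\lfloor iL'\rfloor),\qquad r'\geq 0 .$$
Their direct sum is a coherent sheaf on $X\times{\rm Spec}\,{\rm Sym}\,W$. By Serre vanishing over the affine factor, a large twist by $A$ kills all their $H^1$ simultaneously.

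Take $v\in H^0(X,\ell L'+jA)$ and a section $u$ of (2). Since $\mathfrak b\subset\mathfrak a$, the product $v^qu$ is a section of $\mathfrak a^r\cdot\mathcal O_X(rN+R)$. It is thus a $K$-linear combination of elements
$$\sigma\in H^0\big(\mathcal X,\lfloor(1-q)\mathcal L'\rfloor+q\mathcal N+rcF\big).$$
The powers $y^b$, $0\le b<q$, form a basis of $K$ over $K^q$. Hence $v\,{\rm Tr}(u)={\rm Tr}(v^qu)$ is a $K$-linear combination of the ${\rm Tr}(y^b\sigma)$.

Since $\mathcal L'\ge K_{\mathcal X}$, these traces lie in $H^0(\mathcal X,\mathcal N+c'F)$, where $c'=\lceil rc/q\rceil+1$. The products $v\,{\rm Tr}(u)$ generate $\mathfrak b\cdot\mathcal O_X(N)$. By minimality of $c$,
$$c\le c'\le c(1-1/\ell)+2,$$
so $c\le2\ell$. ∎

Put $L_0=L$ and $L_1=(L+\delta D)/(1+\delta)$. Then
$$L_1-L_0\sim_{\mathbb Q}\tau a^*\beta,\qquad\tau=\frac{\lambda\delta}{1+\delta}>0 .$$
Apply Lemma 1 to $\Delta$ and to $\Delta+\delta D$; the condition $\mathcal L'\ge K_{\mathcal X}$ is achieved by adding fibres. Absorb the terms $2F$, and divide by $1+\delta$ in the second case. This gives extensions $\mathcal L_0,\mathcal L_1$ of $L_0,L_1$.

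The divisors $\pm(L_1-L_0)+\eta A$ are ample for all $\eta>0$. Consequently, for rational $0<s<s'<s''$ and all sufficiently divisible $\ell$,
$$\mathfrak b\big(\ell(L+sA)\big)\subset\mathfrak b\big(\ell(\mathcal L_i+s'\mathcal A)\big)\subset\mathfrak b\big(\ell(L+s''A)\big),\qquad i=0,1.\tag{3}$$
The divisors $\mathcal L_0,\mathcal L_1$ do not depend on $s,s',s''$.

### 1.C *A Hodge index inequality*

**Lemma 2.** *There is a constant $c_0>0$ with the following property. Let $\mathcal Y\to\mathcal X$ be projective and birational. Let $\mathcal N$ be a $\mathbb Q$-Cartier divisor on $\mathcal Y$ which is $\mathbb Q$-linearly equivalent to the pull-back of $\beta$ on the generic fibre. Then every nef class $\mathcal P$ on $\mathcal Y$ satisfies*
$$\mathcal N^2\cdot\mathcal P^{n-1}\le-c_0\,(H\cdot P^{n-1}).$$

*Proof.* Let $\gamma:\Gamma\to B$ be a morphism from a smooth projective curve over $k$, with Jacobian $(J,\Theta_J)$. Let $\pi:J\to B$ be the induced homomorphism. Let $\theta_\gamma$ be the pull-back of $\Theta_J$ by $\gamma^*:\widehat B\to J$. This class is nef, and $\phi_{\theta_\gamma}=\pi\,\phi_{\Theta_J}^{-1}\,\hat\pi$. The trace formula of [16, §21] and Poincaré's formula give
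$${\rm tr}(\phi_\Theta\,\phi_{\theta_\gamma})={\rm tr}(\phi_{\Theta_J}^{-1}\,\phi_{\pi^*\Theta})=2\deg\gamma^*\Theta .$$
So $\deg\gamma^*\Theta$ is the value at $\theta_\gamma$ of a fixed linear form on ${\rm NS}(\widehat B)_{\mathbb R}$. By (1) and the compactness of a slice of the nef cone, there is $c_1>0$, independent of $\Gamma$ and $\gamma$, with
$$\hat h_{\Theta_J}(\gamma^*\beta)=\hat h_{\theta_\gamma}(\beta)\ge c_1\deg\gamma^*\Theta .\tag{4}$$
Here heights are normalized relative to $K$.

By continuity we may assume that $\mathcal P$ is rational and ample. By Bertini, $\mathcal P^{n-1}$ is a positive multiple of the class of an irreducible surface dominating $C$. Take an alteration $\mathcal S$ of this surface which is smooth, and whose generic fibre $\Gamma$ is smooth and geometrically connected over a finite extension $K'$ of $K$.

Choose a vertical $\mathbb Q$-divisor $V$ on $\mathcal S$ such that $\mathcal N_{\mathcal S}+V$ is orthogonal to all vertical curves. The Faltings–Hriljac formula, in its function field form ([9], [15]), states that
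$$(\mathcal N_{\mathcal S}+V)^2=-2[K':K]\,\hat h_{\Theta_J}(\gamma^*\beta).$$
We have $\mathcal N_{\mathcal S}^2=(\mathcal N_{\mathcal S}+V)^2+V^2$ and $V^2\le0$. Hence (4) gives
$$\mathcal N_{\mathcal S}^2\le-2c_1\deg_K(H|_\Gamma).$$
The projection formula proves the lemma, with $c_0=2c_1/\deg y$. ∎

### 1.D *Two nef divisors with the same generic class*

Fix a rational $t\in(0,1]$. The divisors $\frac t2A\pm(L_1-L_0)$ are ample. So we can choose an integer $b>0$ such that suitable multiples of
$$\tfrac t2\mathcal A\pm(\mathcal L_1-\mathcal L_0)+bF$$
have no base points on $X$. Then choose $\eta>0$ with
$$b\eta\le(t/2)^n(A^n).\tag{5}$$

For a nonzero ideal $\mathfrak c$ on $X$, let $P(\mathfrak c,\ell)$ be the class of $L+tA-E/\ell$ on a birational model where $\mathfrak c$ becomes $\mathcal O(-E)$. We use repeatedly that $P^n\le P'^n$ when $P,P'$ are nef and $P'-P$ is effective.

For rational $0<s<t/2$ and divisible $\ell$, the class $P(\mathfrak b(\ell(L+sA)),\ell)$ is defined, because $L$ is pseudo-effective. It is the sum of $\frac t2A$ and a nef class. Its top self-intersection is at most ${\rm vol}(L+tA)$, and does not decrease when $\ell$ is replaced by a multiple. Let $\psi(s)$ be the supremum of these self-intersections.

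The function $\psi$ is bounded and nondecreasing. So there are rationals $0<s<s'<s''<t/2$ with $\psi(s'')-\psi(s)<\eta/2$. Fix a sufficiently divisible $\ell$, for which the self-intersection at $s$ exceeds $\psi(s)-\eta/2$. Put
$$\mathfrak c_i=\mathfrak b\big(\ell(\mathcal L_i+s'\mathcal A)\big).$$

For $i=0,1$, let $\Lambda_i\subset|\ell(\mathcal L_i+t\mathcal A+bF)|$ be spanned by the two systems
$$|\ell(\mathcal L_j+s'\mathcal A)|+|\ell((t-s')\mathcal A+\mathcal L_i-\mathcal L_j+bF)|,\qquad j=0,1 .$$
The second summand is free along $X$, and it is free on all of $\mathcal X$ when $j=i$. In particular, $\Lambda_0$ and $\Lambda_1$ have the *same* base ideal $\mathfrak c_0+\mathfrak c_1$ on $X$.

Take a normal projective birational model $\mathcal Y\to\mathcal X$ on which the base ideals of the $\Lambda_i$ and of the $|\ell(\mathcal L_i+s'\mathcal A)|$ are invertible. Define nef $\mathbb Q$-divisors on $\mathcal Y$ by
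$$\mathcal P_i=\tfrac1\ell\,{\rm Mov}\,\Lambda_i,\qquad\mathcal P_i'=\tfrac1\ell\,{\rm Mov}\,|\ell(\mathcal L_i+s'\mathcal A)|+(t-s')\mathcal A .$$
Up to $\mathbb Q$-linear equivalence,
$$\mathcal P'_i+bF\le\mathcal P_i\le\mathcal L_i+t\mathcal A+bF .\tag{6}$$

On the generic fibre, $P_1-P_0\sim_{\mathbb Q}\tau a^*\beta$. Both $P_i$ have the numerical class $P:=P(\mathfrak c_0+\mathfrak c_1,\ell)$, while $P'_i\equiv P(\mathfrak c_i,\ell)$. By (3) and the choice of $s,s'',\ell$,
$$(P_i'^{\,n})\ge(P^n)-\eta,\qquad(P^n)\ge(t/2)^n(A^n).\tag{7}$$

### 1.E *End of the proof*

For $x\in[0,1]$, put $\mathcal P_x=(1-x)\mathcal P_0+x\mathcal P_1$ and $\varphi(x)=\mathcal P_x^{n+1}$. At the endpoints, (6) and (7) give
$$\varphi(i)\ge(\mathcal P'_i+bF)^{n+1}\ge(n+1)\,b\,\big((P^n)-\eta\big).$$

Choose $b_0>0$, independent of $t$, with
$$\big(\tfrac12(\mathcal L_0+\mathcal L_1)+\mathcal A-b_0F\big)\cdot\mathcal A^n<0 .$$
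By (6), $\mathcal P_{1/2}-(b+b_0)F$ is not big. Siu's criterion yields
$$\varphi(1/2)\le(n+1)(b+b_0)(P^n).$$

Finally, Lemma 2 applies to $(\mathcal P_1-\mathcal P_0)/\tau$ and gives, on $[0,1]$,
$$\varphi''(x)=n(n+1)(\mathcal P_1-\mathcal P_0)^2\cdot\mathcal P_x^{n-1}\le-n(n+1)c_0\tau^2(H\cdot P^{n-1}).$$

We combine these three estimates. The terms $b(P^n)$ cancel, and (5) and (7) give
$$\frac{nc_0\tau^2}{8}(H\cdot P^{n-1})\le\frac{\varphi(1/2)-\frac12(\varphi(0)+\varphi(1))}{n+1}\le b_0(P^n)+b\eta\le(b_0+1)(P^n).$$

Fix a rational $\varepsilon$ with $0<\varepsilon<c_0\tau^2/(8(b_0+1))$. By Siu's criterion on the generic fibre, $P-\varepsilon H$ is big. Hence so is $L+tA-\varepsilon H$. Since $\varepsilon$ does not depend on $t$, the divisor $L-\varepsilon H$ is pseudo-effective. ∎

## §2. Proof of Theorem 1 in the log-canonical case

We modify $(X,\Delta,D)$ until Section 1 applies, keeping $B$ and $\beta$ unchanged. Each modification replaces $L$ by a divisor $L'\le\mu^*L+E$, where $\mu$ is birational and $E$ is effective and exceptional. If $L'-\varepsilon\mu^*H$ is pseudo-effective, then so is $L-\varepsilon H$, by push-forward.

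First pass to a log resolution $\mu$. As the new boundary, take the strict transform of $\Delta$ plus the reduced exceptional divisor. The new adjoint divisor is $\mu^*L+E$ with $E\ge0$ exceptional, and we replace $D$ by $\mu^*D+E$. Thus $X$ is smooth and $\Delta$ is an snc boundary. No resolution of $D$ is needed.

Next, as in [3, 1.B], subtract from both $\Delta$ and $D$ their componentwise minimum. They then have no common component.

Call a *stratum* any irreducible component of an intersection of components of $\lfloor\Delta\rfloor$. If a stratum $Z$ lies in ${\rm Supp}\,D$, it has codimension at least two. Blow it up, and pull back $K_X+\Delta$ and $D$. The exceptional divisor has coefficient one in the new boundary, and it occurs in the new $D$. After we subtract the common part again, its boundary coefficient is less than one.

Every remaining stratum is the strict transform of an old stratum not contained in $Z$. So the number of strata has decreased. After finitely many steps, ${\rm Supp}\,D$ contains no stratum, and the following lemma completes the proof of Theorem 1.

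**Lemma 3.** *Let $X$ be smooth and $\Delta$ an snc boundary. Let $D\geq0$ contain no stratum of $\lfloor\Delta\rfloor$. Then $(X,\Delta+\delta D)$ is sharply $F$-pure for small $\delta>0$.*

*Proof.* Near a closed point, choose coordinates $x_1,\dots,x_n$ and $0<\gamma<1$ such that
$$\lfloor\Delta\rfloor={\rm div}(x_1\cdots x_r),\qquad\Delta-\lfloor\Delta\rfloor\le(1-\gamma)\,{\rm div}(x_{r+1}\cdots x_n).$$
Let $h$ be a local equation of $\lceil D\rceil$. Its image modulo $(x_1,\dots,x_r)$ is nonzero, of some order $\mu_0$. If $\delta\mu_0<\gamma$ and $q$ is large, then
$$(x_1\cdots x_r)^{q-1}(x_{r+1}\cdots x_n)^{\lceil(1-\gamma)(q-1)\rceil}\,h^{\lceil\delta(q-1)\rceil}\notin(x_1^q,\dots,x_n^q).$$
By Fedder's criterion [23], the pair is sharply $F$-pure at this point. The condition is open and survives decreasing $\delta$, so a single $\delta$ works on $X$. ∎

**Remark 1.** Some hypothesis on singularities is necessary. Let $\beta$ be a non-torsion line bundle of degree zero on an elliptic curve. Let $S_0,S_\infty$ be the two natural sections of $X=\mathbb P(\mathcal O\oplus\beta)$. Then $K_X+2S_0\sim S_0-S_\infty$ is numerically trivial and not torsion.

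## §3. Some consequences of Theorem 1

We now pass from pseudo-effectivity to sections. Over $\mathbb C$, Schnell [22] makes a passage of this kind for $K_X$ by means of singular metrics. Lemma 5 below is a partial algebraic substitute.

We keep an admissible pair $(X,\Delta)$ over $k$, with $L=K_X+\Delta$ and $A$ very ample. For smooth $X$, the first lemma is essentially in [4].

**Lemma 4.** *There is a Cartier divisor $G_0$ such that $H^0(X,N+G_0)\ne0$ for every pseudo-effective Cartier divisor $N$. Consequently $\nu(M)\le\nu(M')$ whenever $M$ and $M'-M$ are pseudo-effective. In particular, $\nu$ is a numerical invariant.*

*Proof.* The sheaf (2), with $L'=L$, is globally generated for large $q$; this did not use $F$-purity. Since $N+A$ is big, $q(N+A)$ has a section $v\neq0$ for large $q$. The map $u\mapsto{\rm Tr}(vu)$ from (2) to $\mathcal O_X(N+(g+1)A)$ is nonzero. So $G_0=(g+1)A$ works. For the second assertion, multiply by a nonzero section of $\ell(M'-M)+G_0$. ∎

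For an effective $\mathbb Q$-Cartier divisor $M$, let $Q(M)\subset k(X)$ be the fraction field of
$$\bigcup_\ell H^0(X,\ell M)=\mathcal O(X\setminus{\rm Supp}\,M).$$
It has transcendence degree $\kappa(M)$. Since $X$ is normal, it is algebraically closed in $k(X)$.

Call a prime divisor $E$ *vertical* if ${\rm ord}_E$ is nontrivial on $Q(M)$, and *horizontal* otherwise. If $E$ is vertical, some ratio $u/u'$ of sections of a multiple of $M$ vanishes along $E$. Then the section $u$ vanishes along $E$. Taking products gives:

$(*)$ *Every effective vertical divisor is contained in a member of some $|\ell M|$. Hence a rational function whose horizontal poles lie in ${\rm Supp}\,M$ belongs to $Q(M)$.*

We say that $M$ has *finite rank* if, for every Cartier divisor $G$, the $Q(M)$-span of $\bigcup_\ell H^0(X,\ell M+G)$ in $k(X)$ is finite-dimensional.

**Lemma 5.** *Let $M$ have finite rank, and let $H$ be an effective vertical Cartier divisor. If $M-\lambda H$ is pseudo-effective for a rational $\lambda>0$, then $M-\lambda'H$ is $\mathbb Q$-effective for all rational $\lambda'<\lambda$.*

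*Proof.* Write $Q=Q(M)$, and let $f_1,\dots,f_r$ be a basis of the span attached to $G_0$.

The fields $Q_e=Q\cdot k(X)^{p^e}$ decrease, and their intersection is $Q$. Indeed, an element of the intersection is a $p^e$-th power, for every $e$, in the finitely generated extension $\overline Q\cdot k(X)$ of $\overline Q$. It therefore lies in $\overline Q\cap k(X)=Q$.

It follows that the $f_i$ are independent over $Q_e$ for large $e$. To see this, note that the subspaces of $k(X)^r$ spanned by the $Q_e$-linear relations among the $f_i$ decrease, and so stabilize. The reduced echelon basis of the stable subspace has entries in every $Q_e$, hence in $Q$. That subspace is therefore zero.

Fix such an $e$, and choose $Q_e$-linear maps $T_i:k(X)\to Q_e$ with $T_i(f_j)=\delta_{ij}$. They are $k(X)^q$-linear, and $F^e_*\mathcal O_X(G_0)$ is coherent. So there is an effective Cartier divisor $G_1$ with $T_i(\mathcal O_X(G_0))\subset\mathcal O_X(G_1)$ for all $i$. By $k(X)^q$-linearity,
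$$T_i\big(\mathcal O_X(qN+G_0)\big)\subset\mathcal O_X(qN+G_1)$$
for every Cartier divisor $N$.

Take $\ell$ such that $\ell(M-\lambda H)=qN$ with $N$ Cartier. Lemma 4 gives a nonzero $v\in H^0(X,qN+G_0)$, and $v$ lies in the $Q$-span of the $f_i$. One of its coordinates $w=T_i(v)\in Q$ is nonzero, and
$${\rm div}(w)+\ell(M-\lambda H)+G_1\ge0 .$$

By $(*)$ there is a section $u$ of some $\ell_1M$, independent of $\ell$, whose zero divisor contains the vertical part of $G_1$. Then
$${\rm div}(uw)+(\ell+\ell_1)M-\ell\lambda H\ge0 .$$
Along vertical divisors this follows from the previous inequality. Along horizontal ones, both $uw$ and $H$ have order zero. Letting $\ell\to\infty$ proves the lemma. ∎

*Proof of Theorem 2.* If $\rho$ is torsion of order $r$, take $m'=rm$. Assume now that $\rho$ is not torsion. Choose an effective $D\sim_{\mathbb Q}L+\frac1m\rho$, and represent $H$ by the pull-back of a general member of $|\Theta|$. We claim that
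$$D-\varepsilon'H\ \text{ is }\mathbb Q\text{-effective for some }\varepsilon'>0.\tag{8}$$

Put $M=D+H$ and $Q=Q(M)$. The field $Q$ contains $k(a(X))$, and the components of $H$ are vertical. If $\kappa(M)=\kappa(D)$, then $Q=Q(D)$, and $(*)$ applied to $D$ gives (8).

So assume $\kappa(M)\ge\kappa+1$. By Theorem 1, $M-(1+\varepsilon)H$ is pseudo-effective. By Lemma 5, it suffices to show that $M$ has finite rank.

*Case* (a). The divisor $(1+1/\varepsilon)D-M$ is pseudo-effective. Lemma 4 gives
$$\nu(M)\le\nu(D)=\nu(L)\le\kappa+1\le\kappa(M).$$
If $r$ elements of $H^0(X,\ell_0M+G)$ are independent over $Q$, then
$$h^0((\ell+\ell_0)M+G)\ge r\,h^0(\ell M).$$
The left side is $O(\ell^{\kappa(M)})$, while $h^0(\ell M)$ is at least a positive constant times $\ell^{\kappa(M)}$. Letting $\ell\to\infty$ bounds $r$ independently of $\ell_0$.

*Case* (c). On the generic fibre $X_\eta$ we have $M\sim_{\mathbb Q}L$. Prime divisors which do not dominate $a(X)$ are vertical, so $H^0(X_\eta,\ell M)\subset Q$ by $(*)$. The preceding count therefore applies on $X_\eta$ and bounds $r$.

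*Case* (b). Here $k(X)$ has transcendence degree at most two over $Q$. By resolution of excellent surfaces, it has a regular projective model $W$ over $Q$ with a morphism $W\to X$. We may assume that the divisor $\Delta_W$, defined as the strict transform of $\Delta$ plus the reduced exceptional divisor, is snc.

Admissible pairs are lc [8]. Hence
$$K_W+\Delta_W\sim_{\mathbb Q}M|_W+E,$$
with $E\ge0$ exceptional over $X$. Every horizontal prime divisor of $X$ appears on $W$. By $(*)$, the sections of multiples of $M|_W+E$ lie in $Q$, so $\kappa(K_W+\Delta_W)=0$.

If $\dim W=2$, we use the minimal model program and abundance for lc surfaces over arbitrary fields [24]. They show that $K_W+\Delta_W$ is $\mathbb Q$-linearly equivalent to an effective divisor contracted by a birational morphism. If $\dim W\le1$, it is torsion. In either case $h^0(W,\ell(K_W+\Delta_W)+G)$ is bounded in $\ell$. Hence so is $h^0(W,\ell M+G)$, and $M$ has finite rank. This proves (8).

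For every $\alpha\in{\rm Pic}^0(B)\otimes\mathbb Q$, we now have
$$L+a^*\alpha\sim_{\mathbb Q}(D-\varepsilon'H)+\big(\varepsilon'H+a^*\alpha-\tfrac1m\rho\big).$$
The last term is the pull-back of an ample $\mathbb Q$-divisor on $B$. Thus $\kappa(L+a^*\alpha)\ge\dim a(X)\ge1$.

In particular, $2(L+a^*\alpha)-(L+a^*\alpha')$ is $\mathbb Q$-effective for all $\alpha,\alpha'$. So all the divisors $L+a^*\alpha$ have the same Kodaira dimension, and $\kappa(L)=\kappa\ge1$. The numbers $h^0(X,m'L)$, with $m\mid m'$, are therefore unbounded. ∎

**Corollary 1.** *Let $(X,\Delta)$ be admissible. If $K_X+\Delta$ is numerically equivalent to an abundant $\mathbb Q$-Cartier divisor, then it is abundant.*

*Proof.* By Lemma 4, $\nu$ is a numerical invariant, so Theorem 2(a) applies. ∎

**Corollary 2.** *Under the hypothesis $H^0(X,m(K_X+\Delta)+\rho)\ne0$, the conclusions of Theorem 2 hold for every admissible pair with $\nu(K_X+\Delta)\le1$. They also hold for every lc pair of dimension at most three, including $p=2$ and $p=3$.*

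*Proof.* Use (a) and (b). Log resolutions exist in dimension at most three [5]. ∎

The next statement is a form, up to torsion, of the linearity of jump loci.

**Corollary 3.** *Let $(X,\Delta)$ be admissible with $K_X+\Delta$ abundant. There is an abelian subvariety $T\subset{\rm Pic}^0(X)_{\rm red}$ such that, for numerically trivial $\rho$, the divisor $K_X+\Delta+\rho$ is $\mathbb Q$-effective if and only if a positive multiple of $\rho$ lies in $T$.*

*Proof.* Suppose that $L+\rho$ is $\mathbb Q$-effective. Then $L-\varepsilon H$ is pseudo-effective by Theorem 1. In case (a), the proof of (8) used only that $D-\varepsilon H$ is pseudo-effective and that $\nu(D)\le\kappa(D)+1$. So it applies to an effective $D\sim_{\mathbb Q}L$. Hence $L+\alpha$ is $\mathbb Q$-effective for every $\alpha$ in the abelian variety $\widehat B$ attached to $\rho$.

Let $T$ be the sum of these abelian varieties, over all such $\rho$. It is a finite sum $\widehat B_1+\dots+\widehat B_r$. For $\alpha_i\in\widehat B_i$, the divisor $L+\sum\alpha_i=\frac1r\sum(L+r\alpha_i)$ is $\mathbb Q$-effective. Since $T$ is divisible, the corollary follows. ∎

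**Remark 2.** If the conclusion of Theorem 2 failed for an admissible pair, then by (c) abundance would fail on a generic fibre of smaller dimension.

Conversely, suppose that the conclusion holds for all log smooth pairs. Let $f:X\to E$ be a fibration from a smooth projective variety to an elliptic curve, with smooth generic fibre of Kodaira dimension zero. Write $K_X\sim_{\mathbb Q}D+f^*N$, where $D\ge0$ contains no whole fibre in its support. Then $f_*\mathcal O_X(\ell D)=\mathcal O_E$ for divisible $\ell$.

Assume that $N$ is neither ample nor torsion. After enlarging $k$, there is a boundary $N'$ on $E$, supported at points with smooth fibres, such that $N+N'$ has degree zero and is not torsion. The divisor $K_X+f^*N'$ is numerically equivalent to $D$, yet no positive multiple of it has a section. This contradicts the supposition, so $\kappa(X)\ge0$.

Thus the unrestricted statement implies a case of Iitaka's conjecture in characteristic $p$. To our knowledge, that case is established only under additional hypotheses on the fibres; see [1].
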